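\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\numberwithin{equation}{section}
\def\T{\mathbb T}
\def\Rr{\mathbb R}
\def\Dd{\mathbb D}
\def\Ss{\mathbb S}
\def\cD{\mathcal D}
\def\cP{\mathcal P}
\def\cF{\mathcal F}
\def\cA{\mathcal A}
\def\cN{\mathcal N}
\def\cX{\mathcal X}
\def\bt{\mathbf t}
\def\Hi{\mathsf H}
\def\p{\partial}
\def\na{\nabla}
\def\eps{\varepsilon}
\def\les{\lesssim}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\im}{Im}

\title[Global uniqueness and the sharp speed range]{Global uniqueness and the sharp speed range for large periodic traveling waves of the two-dimensional free boundary Stokes and Navier-Stokes equations}
\author{Claude}
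\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider a two-dimensional periodic layer of viscous fluid with gravity and surface tension, driven by a surface pressure $\phi$ that moves at speed $\gamma$. For small $\gamma$, and a layer that is deep enough compared with $\phi$, Banihashemi and Nguyen constructed a traveling wave that is unique near the static profile. We prove that it is the only traveling wave of its volume. We also remove the depth condition from the existence statement and determine the range of speeds. If the total variation of $\phi$ is bounded and $|\phi'|\le K$, a wave of any given volume exists for $0<|\gamma|\le cK^{-1/2}\log K$. This is optimal up to the constant: above the threshold there are smooth pressures that generate no traveling wave whose surface is a graph. The proofs use a priori estimates valid for all slow waves, with no assumption on their slope or their distance to the bottom.
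\end{abstract}
\keywords{traveling waves, free boundary, Stokes equations, Navier-Stokes equations, uniqueness, nonexistence}
\maketitle
\tableofcontents

\section{Introduction}
A pressure that moves along the surface of a viscous fluid can carry a wave with it. Leoni and Tice \cite{LT} gave the first construction of such waves for the free boundary Navier-Stokes equations, for small forcing. Periodic layers were treated in \cite{KT} and vanishing speeds in \cite{ST}. Large waves were first obtained for Darcy flow, by global continuation \cite{Ng,NS} and by perturbation of large static states \cite{BrN}.

The work closest to ours is that of Banihashemi and Nguyen \cite{BN}, who carried the perturbative method over to the Stokes and Navier-Stokes equations with surface tension, in every dimension. Their main theorem \cite[Theorem 1.1]{BN} has three restrictions. The pressure is bounded above in terms of the depth, the speed is small in an unquantified way, and uniqueness holds only in a small Sobolev ball around the static state. We address all three for two-dimensional fluids. The depth condition is not needed for existence, and under that condition uniqueness is global. The restriction on the speed cannot be removed, and we find its exact order in terms of the Lipschitz constant of the pressure.

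\subsection{The traveling wave problem}
Let $\T=\Rr/2\pi\mathbb Z$. We place the bottom at $y=0$ and write
\[
\Omega=\{(x,y)\in\T\times\Rr:0<y<h(x)\},\qquad\Sigma=\{y=h(x)\},\qquad\cN=(-h',1).
\]
Fix the gravity $g>0$, the surface tension $\sigma>0$, and $\alpha=0$ (Stokes) or $\alpha=1$ (Navier-Stokes). With $\Dd v=\na v+(\na v)^T$ and $\kappa=h''(1+h'^2)^{-3/2}$, the equations are
\begin{equation}\label{sys}
\begin{cases}
\alpha(v-\gamma e_1)\cdot\na v-\Delta v+\na p=0,\quad\dv v=0&\text{in }\Omega,\\
(pI-\Dd v)\cN=(-\sigma\kappa+gh+\phi)\cN,\quad v\cdot\cN=-\gamma h'&\text{on }\Sigma,\\
v=0&\text{on }\{y=0\}.
\end{cases}
\end{equation}
A \emph{traveling wave of mean depth $m$} is a solution with
\[
(v,p,h)\in H^2(\Omega)\times H^1(\Omega)\times H^{5/2}(\T),\qquad h>0,\qquad\int_\T h=2\pi m.
\]
The volume has to be prescribed, since a static surface can be moved vertically. A constant in $\phi$ can be absorbed in $p$, so we use the classes
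\[
\cP(M,K)=\Big\{\phi\in W^{1,\infty}(\T):\int_\T\phi=0,\ \|\phi'\|_{L^1}\le M,\ \|\phi'\|_{L^\infty}\le K\Big\}.
\]
In this normalization, the hypothesis $\min(-\phi)>-gb$ of \cite{BN} reads
\begin{equation}\label{depth}
\max\phi<gm,
\end{equation}
where $m$ is the mean depth of their static state.

\subsection{Main results}
Our first result gives existence for every pressure and every volume, and global uniqueness under \eqref{depth}.

\begin{theo}\label{theo1}
Let $m,M>0$. There is $c_0=c_0(g,\sigma,m,M)>0$ such that the following hold for all $K\ge8$ and $\phi\in\cP(M,K)$.
\begin{itemize}
\item[(i)] If $0<|\gamma|\le c_0K^{-1/2}\log K$, then \eqref{sys} has a traveling wave of mean depth $m$.
\item[(ii)] If \eqref{depth} holds, there is $\gamma_\phi>0$ such that for $|\gamma|\le\gamma_\phi$ there is exactly one traveling wave of mean depth $m$.
\end{itemize}
\end{theo}

We make three comments.
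\begin{itemize}
\item[(1)] Every Lipschitz $\phi$ of mean zero lies in some $\cP(M,K)$. For the smoother pressures of \cite{BN}, the wave in (ii) is the one constructed there.
\item[(2)] If $\phi\ne0$ and $m$ is small, there is no static solution with $h>0$. The waves in (i) are then not perturbations of a static solution, and $\gamma=0$ must be excluded.
\item[(3)] The analog of (i) is false in higher dimensions. If $\phi$ is constant in the direction of travel, the energy identity forces every wave to be static, and (2) applies.
\end{itemize}

Our second result shows that the range in (i), including the logarithm, is optimal even under \eqref{depth}.

\begin{theo}\label{theo2}
There is $m_0=m_0(g,\sigma)$ such that for every $m\ge m_0$ there are positive constants $M,K_0,C_0,\gamma_1$ and smooth functions $\phi_K\in\cP(M,K)$, $K\ge K_0$, with $\sup_K\max\phi_K<gm$ and the following property. If
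\[
C_0K^{-1/2}\log K\le|\gamma|\le\gamma_1,
\]
then \eqref{sys} with $\phi=\phi_K$ has no traveling wave of mean depth $m$.
\end{theo}

In particular, \cite[Theorem 1.1]{BN} does not extend to all speeds. As in \cite{BN}, surfaces are graphs, and Theorem \ref{theo2} does not exclude overhanging waves. We do not prove uniqueness in the whole range (i), or without \eqref{depth}, or in higher dimensions.

\subsection{Method of proof}
Both theorems require control of an arbitrary slow wave. The only small quantity at hand is the dissipation, which is $O(|\gamma|)$.

\subsubsection{A priori estimates}
A thin finger of fluid retracts under surface tension and so dissipates energy. This rules out such fingers. Widman's hole-filling method \cite{Wi}, applied to the velocity and the gradient of the Airy stress function, then shows that blow-ups of $\Sigma$ have constant curvature. Since a graph cannot converge to a circle, $\Sigma$ is regular at the scale of its height.

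The surface may still approach the bottom. We prove that it does so with vanishing slope, using the logarithmic divergence of the dissipation in a wedge \cite{HS}. The picture behind this step comes from the asymptotic theories of Landau and Levich \cite{LL} and Cox \cite{Cox}. For the thin film equation on a rotating cylinder, positivity of steady states at nonzero speed was proved in \cite{GS}.

\subsubsection{The threshold}
Let $U$ be the tangential velocity of the surface in the moving frame. The complex representation of plane Stokes flow (see \cite{Ri} for its use with surface tension) shows that the normal stress is $-2\Hi(\kappa U)$ up to a smoother term, where $\Hi$ is the Hilbert transform. A steep drop of $\phi$ creates an almost vertical wall, at whose ends the curvature nearly jumps. At distance $r$ from an end, the normal stress then has a gradient of size $|\gamma|/r$. At one end this gradient opposes gravity, and it tips the wall over if $r\ll|\gamma|$. The capillary boundary layer, which decays like $e^{-cr\sqrt K}$, prevents this only for $r\les K^{-1/2}\log K$.

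\subsection{Organization of the paper}
Section \ref{sec2} contains the energy and regularity estimates, and Section \ref{sec3} treats the region near the bottom. In Section \ref{sec4} we analyze the normal stress and bound the depth and the slope. Theorem \ref{theo1} is proved in Section \ref{sec5} and Theorem \ref{theo2} in Section \ref{sec6}. The standard facts (A1)--(A5) are stated in Appendix \ref{app}.

\section{A priori estimates for slowly traveling waves}\label{sec2}
In Sections \ref{sec2}--\ref{sec4}, $(v,p,h)$ is any traveling wave of mean depth $m$ with $\phi\in\cP(M,K)$ and $0<\gamma\le\gamma_0$. Negative speeds follow by the reflection $x\mapsto-x$. Note that $|\phi|\le M$. Unless otherwise indicated, constants depend only on $(g,\sigma,m,M)$, and \emph{not on $K$}. This includes $\gamma_0$, which is decreased finitely many times. Local arguments take place in the periodic extension of $\Omega$, and we identify $(x,y)$ with $z=x+iy$.

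Let $s$ be the arclength on $\Sigma$, and let $\bt=(\cos\theta,\sin\theta)$ and $\nu=(-\sin\theta,\cos\theta)$ be the tangent and normal, so that $|\theta|<\pi/2$ and $\kappa=\theta_s$. Put $u=v-\gamma e_1$, $\Ss=\Dd u-pI$ and $\Phi(s)=\phi(x(s))$. On $\Sigma$,
\begin{equation}\label{bc}
u=U\bt,\qquad\Ss\nu=-\chi\nu,\qquad\chi:=-\sigma\kappa+gy+\Phi.
\end{equation}
For $X\in H^1(\Omega)$ we have
\begin{equation}\label{weak}
\int_\Omega(\Ss-\alpha u\otimes u):\na X+\int_\Sigma\chi X\cdot\nu=-\int_{y=0}\Ss e_2\cdot X.
\end{equation}
If $X$ is Lipschitz, the surface term equals $\int_\Sigma\sigma\bt\cdot\p_sX+(gy+\Phi)X\cdot\nu$. The choice $X=v$ gives
\begin{equation}\label{energy}
\cD:=\int_\Omega|\Dd u|^2=-2\gamma\int_\T\phi'h\le2\gamma M\max h.
\end{equation}
We write $u=\na^\perp\psi:=(\psi_y,-\psi_x)$ with $\psi=0$ on $\Sigma$. The flux $Q=\int_0^hu_1\,dy$ is constant, and $\psi=-Q$ on the bottom. The norm of $L^2(O)$ is denoted by $\|\cdot\|_O$.

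\subsection{Energy estimates}
Let $I\neq\T$ be a component of $\{h>y_0\}$. We call the part of $\Omega$ above $I\times\{y_0\}$ a \emph{cap}, of width $|I|$ and height $H=\max_Ih-y_0$.

\begin{prop}\label{cap}
We have $\max h\les1$ and $\cD+\|u\|_\Omega^2\les\gamma$, and every cap satisfies $H\les|I|$.
\end{prop}
\begin{proof}
Since $u_2=0$ on the bottom and $2\p_yu_2=(\Dd u)_{22}$, the Cauchy-Schwarz and Hardy inequalities give
\begin{equation}\label{u2}
\int_{\{h>y\}}\psi_x^2(x,y)\,dx\le y\cD,\qquad\int_\Omega\frac{\psi_x^2}{y^2}\le\cD.
\end{equation}

\emph{Step 1.} Let $w_*=\min\{1,\sigma/(4M)\}$. Consider a cap $\mathcal C$ with $I=(x_1,x_2)$ and a number $w\in[|I|,w_*]$ such that $y_0\les1$ and $y\,|I\cap\{h>y\}|\les w$ for $y\ge y_0$. We claim that
\begin{equation}\label{capest}
H\les w(1+\cD).
\end{equation}
By \eqref{u2} and Poincar\'e's inequality on horizontal chords, $\|\psi\|_{\mathcal C}^2\les w^2\cD$. On $\mathcal C\cap\{y<y_0+3w\}$ we get in the same way $\int\psi_x^2+w^{-2}\psi^2\les w\cD$. Since $(\Dd u)_{12}=\psi_{yy}-\psi_{xx}$, every Lipschitz $b(y)$ with $b(y_0)=0$ satisfies
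\begin{equation}\label{ibp}
\int_{\mathcal C}b(\psi_y^2-\psi_x^2)=-\int_{\mathcal C}b\psi(\Dd u)_{12}-\int_{\mathcal C}b'\psi\psi_y.
\end{equation}
Taking for $b$ the square of a cutoff, we find $\int|u|^2\les w\cD$ on $\mathcal C\cap\{y_0+w<y<y_0+2w\}$.

Let $A(y_0)=A'(y_0)=0$ and $A''=w^{-1}\mathbf 1_{(y_0+w,y_0+2w)}$. We use \eqref{weak} with the divergence-free field $X=((x-x_1)A'(y),-A(y))\mathbf 1_{\mathcal C}$. The viscous term is $O(\sqrt{\cD wH})$. The inertial term is $\alpha\int A'(u_1^2-u_2^2)+(x-x_1)A''u_1u_2$, which is $O(w\cD)$ by \eqref{ibp} with $b=A'$ and the bounds above. Let $L=\int A'\,ds$ over the arc of the cap, so that $L\ge2(H-2w)$. Then
\[
\int\bt\cdot\p_sX\,ds=\int A'(2\cos^2\theta-1)+(x-x_1)A''\sin\theta\cos\theta\,ds\le-L+3w.
\]
Moreover $X\cdot\nu\,ds=-d((x-x_1)A(h))$. Hence $|\int\Phi X\cdot\nu|\le2MwL\le\sigma L/2$, and two integrations by parts give $\int yX\cdot\nu=-\int_I\int_{y_0}^{h}A\,dy\,dx\le0$. Thus $L\les w+w\cD+\sqrt{\cD wH}$, which proves \eqref{capest}.

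\emph{Step 2.} Since $y|\{h>y\}|\le2\pi m$, Step 1 applies with $y_0=2\pi m/w_*$ and $w=w_*$. It gives $\max h\les1+\cD$. By \eqref{energy}, $\max h\les1$ and $\cD\les\gamma$. Step 1 now applies with $w=|I|$ to every cap with $|I|\le w_*$. For wider caps, $H\les|I|$ is trivial.

By \eqref{u2}, $|\psi|\les\sqrt\gamma$ for $y\ge\min h$. For $y<\min h$, $\psi$ differs from its horizontal mean $\bar\psi$ by $O(\sqrt\gamma)$. Also $\bar\psi'(0)=-\gamma$, and $\bar\psi''$ is the mean of $(\Dd u)_{12}$. So $|\psi|\les\sqrt\gamma$ in $\Omega$, and
\[
\int_\Omega\psi_y^2=\int_\Omega\psi_x^2-\int_\Omega\psi(\Dd u)_{12}+\gamma\int_{y=0}\psi\les\gamma.\qedhere
\]
\end{proof}

\subsection{Regularity of the free boundary}
For $P=(x_P,y_P)\in\Sigma$, let $\Sigma(P,r)$ be the arc of half-length $r$ centered at $P$. We call $r\le y_P/2$ \emph{admissible} at $P$ if $\osc\theta\le1/100$ on $\Sigma(P,r)$. For $\rho\le r/2$ this arc cuts the disc $B(P,\rho)$ in two. Let $G(P,\rho)$ be the half on the side of $-\nu$.

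\begin{lemm}\label{half}
There is $c_1>0$ such that $G(P,c_1r)\subset\Omega$ whenever $r$ is admissible at $P$.
\end{lemm}
\begin{proof}
If $|\theta(P)|\le\pi/4$, the arc contains the graph of $h$ over $|x-x_P|\le r/2$, and the claim follows. Suppose $\theta(P)>\pi/4$; the remaining case is symmetric. A point of the arc whose height is within $c_1r$ of $y_P$ is the left corner of a cap of height at least $r/2$. By Proposition \ref{cap}, the base of this cap is longer than $3c_1r$ if $c_1$ is small. These bases cover $G(P,c_1r)$.
\end{proof}

\begin{prop}\label{hole}
There is $\beta\in(0,\frac12)$ with the following property. Let $r$ be admissible at $P$, $G=G(P,c_1r)$ and $G'=G(P,c_1r/8)$. Let $\Sigma'$ be the arc bounding $G'$, $\bar p$ the mean of $p$ on $G$, and $N=r^{-1}\|u\|_G$. Then, for all discs $B_\rho$ of radius $\rho$,
\begin{gather}
\|p-\bar p\|_G+r^{-1/2}\inf_{c\in\mathbb C}\|\sigma\bt+i\bar pz-c\|_{\Sigma'}\les\sqrt\gamma(1+N)+r,\label{circle}\\
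r|\bar p|+(r/\rho)^\beta\|\na u\|_{G'\cap B_\rho}+r^\beta[\bt]_{C^\beta(\Sigma')}+r^\beta[u]_{C^\beta(\Sigma')}\les1+N.\label{morrey}
\end{gather}
\end{prop}
\begin{proof}
Consider a half-disc $G_1=G(P',2\rho)\subset G$ centered on the arc. Let $A=G_1\setminus G(P',\rho)$, and let $c$ be the mean of $u$ on $A$. By (A1) and Proposition \ref{cap}, $\rho\|\na u\|_{G_1}\les\sqrt\gamma$, so $\|u\|_{L^4(G_1)}\les(\gamma/\rho)^{1/2}$. Therefore
\begin{equation}\label{conv}
\|(u-c)\otimes u\|_O\les\sqrt\gamma\,\|\na u\|_O,\qquad O\in\{A,G_1\}.
\end{equation}
The tensor $\Gamma=\Ss-\alpha(u-c)\otimes u$ satisfies $\dv\Gamma=0$, and $\Gamma\nu=-\chi\nu$ on the arc. Define $F$ on $G_1$ by $F_y=\Gamma e_1$, $F_x=-\Gamma e_2$. Then $\p_sF=\chi\nu$, so
\begin{equation}\label{F}
F=-\sigma\bt+\text{const}+O(\rho)\quad\text{on the arc}.
\end{equation}
First take $G_1=G$. By (A1) and \eqref{conv}, $\|\na u\|_G\les1+N$ and $\|p-\bar p\|_G+\|\na(F-i\bar pz)\|_G\les\sqrt\gamma(1+N)$. The trace inequality gives \eqref{circle}. Since $|\bt|=1$, we also get $r|\bar p|\les1+N$.

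For general $G_1$, set $E(\rho)=\rho^2+\int_{G(P',\rho)}|\na u|^2+p^2$ and $e=E(2\rho)-E(\rho)$. Let $\Sigma_A$ be the union of the two arcs of $\Sigma$ that bound $A$. Apply the trace inequality on $A$ to $F$ and $u$, and use \eqref{F} and $u\cdot\nu=0$. We find a point of $\Sigma_A$, with tangent $\bar\bt$ and normal $\bar\nu$, such that
\[
|c\cdot\bar\nu|^2+\rho^{-1}\int_{\Sigma_A}|\bt-\bar\bt|^2+|c\cdot\nu|^2\les e.
\]
Let $\zeta$ be a cutoff between the discs of radii $\rho$ and $2\rho$. Then
\[
\int_{G_1}\Gamma:\na(\zeta^2(u-c))=\sigma\int_{\Sigma_A}(\bt-\bar\bt)\cdot c\,\p_s\zeta^2+\int(gy+\Phi)\zeta^2(c-u)\cdot\nu\,ds.
\]
As $\bt-\bar\bt$ is parallel to $\nu+\bar\nu$, we have $|(\bt-\bar\bt)\cdot c|\le|\bt-\bar\bt|(|c\cdot\nu|+|c\cdot\bar\nu|)$. So the first term on the right is $O(e)$, however large $c$ may be. The second is $O(\rho E(2\rho)^{1/2})$. With \eqref{conv} we obtain
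\[
\|\Dd u\|_{G_1}^2\les e+\rho E(2\rho)^{1/2}+\sqrt\gamma E(2\rho).
\]
By (A1), $\na u$ and $p$ are within $C\|\Dd u\|_{G_1}+C\sqrt\gamma\|\na u\|_{G_1}$ of constants in $L^2(G_1)$. These constants can be estimated on $A$, so $E(2\rho)\les\|\Dd u\|_{G_1}^2+e+\gamma E(2\rho)$. Since $\rho^2\le e$, it follows that $E(2\rho)\le Ce$, that is, $E(\rho)\le(1-C^{-1})E(2\rho)$.

Iteration gives $E(\rho)\les(1+N)^2(\rho/r)^{2\beta}$. The same argument without boundary terms applies to interior discs, which proves the bound for $\na u$. The H\"older bounds follow from the trace inequality, \eqref{F} and Campanato's criterion.
\end{proof}

\begin{lemm}\label{blow}
Consider waves with $\gamma_n\to0$, and radii $r_n\to0$ admissible at $P_n$. Measure arclength from $P_n$. Along a subsequence, $\theta_n(r_n\,\cdot)$ converges uniformly on $[-c_1/8,c_1/8]$ to an affine function. If $N_n$ is bounded and the limit is constant, then $\|p_n\|_{G_n}\to0$.
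\end{lemm}
\begin{proof}
Rescale lengths by $r_n$. If $N_n$ is bounded, both claims follow from \eqref{circle} and \eqref{morrey}. Suppose $N_n\to\infty$. By Korn's inequality and \eqref{morrey}, $u_n/N_n$ converges uniformly on the arcs to an infinitesimal rigid motion $R\ne0$. Since $u_n\cdot\nu_n=0$, the stream function of $R$ is constant on the limit arc. That arc therefore lies on a line or circle on which $|R|$ is a positive constant, and $\bt_n=\pm u_n/|u_n|$ converges uniformly to its tangent.
\end{proof}

\begin{prop}\label{flat}
There is $c_2>0$ such that $c_2y_P$ is admissible at every $P\in\Sigma$.
\end{prop}
\begin{proof}
Let $\rho(P)$ be the largest $\rho$ for which $\osc\theta\le1/100$ on $\Sigma(P,\rho)$. If it is finite, it is $1$-Lipschitz in $s$. If the claim fails, there are waves with $\gamma_n\to0$ and minimizers $P_n$ of $\rho(P)/y_P$ at which this ratio tends to zero. Let $r_n=\rho(P_n)$. For each $L$ and large $n$, $r_n/2$ is admissible at every point of $\Sigma(P_n,Lr_n)$. By Lemma \ref{blow}, a subsequence of $\theta_n(r_n\,\cdot)$ converges locally uniformly on $\Rr$ to an affine function. The limit is bounded, hence constant. But its oscillation on $[-1,1]$ is $1/100$.
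\end{proof}

\subsection{Korn's inequality}
Put $r_P=c_1c_2y_P$, $G_P=G(P,r_P)$ and $\ell(z)=y+\operatorname{dist}(z,\Sigma)$. We cover $\Omega$ by half-discs $G(P_j,r_{P_j}/8)$, with consecutive centers about $r_{P_j}/100$ apart, and by Whitney discs for $\Sigma$, cut off at the bottom, in the region $\operatorname{dist}(z,\Sigma)\gtrsim y$. Each piece has size comparable to $\ell$. The pieces have bounded overlap: if two half-discs meet, Lemma \ref{half} shows that their centers lie on one arc of length $\les r_{P_j}$.

Each piece contains a disc $2B$ of comparable size. Since $\Omega$ is a subgraph, the column below $B$ lies in $\Omega$, and $\ell$ is comparable to the same size there. We call the union of the piece and this column a \emph{cell}. Cells also have bounded overlap. If $w$ vanishes on the bottom, (A1) gives on each cell $O$
\begin{equation}\label{korn}
\|\na w\|_O+\ell^{-1}\|w\|_O+\ell^{-1/2}\|w\|_{L^4(O)}\les\|\Dd w\|_O.
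\end{equation}
Thus $\|\na u\|_\Omega^2\les\cD\les\gamma$, and $N\les\sqrt\gamma$ on every $G_P$. Interpolation with \eqref{morrey} shows that
\begin{equation}\label{Usmall}
\|U\|_{L^\infty(\Sigma)}\to0\quad\text{as }\gamma\to0,\text{ uniformly over all waves}.
\end{equation}
Since $Q+\gamma h=\int_0^hv_1\,dy$, we also have
\begin{equation}\label{flux}
\int_\T\frac{(Q+\gamma h)^2}{h^3}\,dx\le\|\na u\|_\Omega^2\les\gamma.
\end{equation}
Now $|Q+\gamma y|\ge\gamma y/2$ for all $y>0$ outside an interval of the form $[y_1,3y_1]$. So if $h$ goes from $\min h$ to $\delta$ on an interval where $h'\le\lambda$, then \eqref{flux} gives
\begin{equation}\label{climb}
\log(\delta/\min h)\les1+\lambda/\gamma.
\end{equation}

\section{Traveling waves near the bottom}\label{sec3}
\subsection{Vanishing of the contact angle}
\begin{prop}\label{angle}
For every $\eps>0$ there is $\delta_\eps\in(0,m)$ such that, if $\gamma\le\delta_\eps$, then $|h'|\le\eps$ wherever $h\le\delta_\eps$. Consequently, by \eqref{climb}, $\min h\ge e^{-C/\gamma}$.
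\end{prop}
\begin{proof}
Fix $\theta_1\in(0,\pi/8)$. In this proof, constants may depend on $\theta_1$. Consider a sequence of waves with $\gamma\to0$ and of points where $h\to0$ and $|\theta|\ge2\theta_1$. Moving downhill from these points, we find intervals $[a,b]$ on which $h\to0$ uniformly, of one of two types:
\begin{itemize}
\item[($+$)] $\theta(a)=\theta_1\le\theta\le2\theta_1=\theta(b)$ on $[a,b]$;
\item[($-$)] $\theta(a)=-2\theta_1\le\theta\le-\theta_1=\theta(b)$ on $[a,b]$.
\end{itemize}
We show that neither can occur. Steps 1 and 2 do not use the sign of $\gamma$, so we write them for type ($+$) only.

\emph{Step 1.} For $c\in[a,b]$ let $R_c=\Omega\cap\{|x-c|<h(c)/4\}$. We claim that, uniformly in $c$,
\begin{equation}\label{box}
\osc_{|x-c|<h(c)/4}\theta+\|\Ss\|_{R_c}\to0.
\end{equation}
Rescale by $h(c)$. By Lemma \ref{blow} and Proposition \ref{flat}, a subsequence of the surfaces converges in $C^1_{\rm loc}$ to an arc of constant curvature, for as long as this arc stays above the bottom. The curvature is not positive, since $\theta$ would then exceed $\pi/2$. If it were negative, $\theta$ would fall to $0$ in finite length. The point $b$ would be reached before that, and $\theta$ would exceed $2\theta_1$ just to the left of $b$, which is impossible. So the limit is a line. The bound for $\Ss$ follows from Lemma \ref{blow} and from (A1) on $R_c$.

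\emph{Step 2.} Let $\xi_c(x)$ increase from $0$ to $1$ across $R_c$, with $\xi_c'\les1/h(c)$. For $a\le a'<b'\le b$ put $\xi=\xi_{a'}-\xi_{b'}$. On the support of $\xi$, $h$ is comparable to $x-x_*$, where $x_*=a-h(a)$. Choose a smooth $\zeta$ such that $\zeta(y/(x-x_*))$ vanishes near the bottom and equals $1$ near $\Sigma$, and let
\[
X=\xi\,\na^\perp\big(y\,\zeta(y/(x-x_*))\big).
\]
Then $X=\xi e_1$ near $\Sigma$, $|\na X|\les1/h$, and $\dv X$ is supported in $R_{a'}\cup R_{b'}$. In \eqref{weak}, the pressure term is $o(1)$ by \eqref{box}. The inertial term is $O(\gamma)$ by Poincar\'e's inequality in $y$, and the term with $gy+\Phi$ is $O(h(b))$. The viscous term is $\les(\cD\int_{\operatorname{supp}\xi}dx/h)^{1/2}$. Hence
\begin{equation}\label{slow}
|\cos\theta(a')-\cos\theta(b')|\les\Big(\gamma\Big|\log\frac{h(b')}{h(a')}\Big|\Big)^{1/2}+o(1).
\end{equation}
In particular $|\log(h(b)/h(a))|\gtrsim1/\gamma$, for both types.

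\emph{Step 3: type $(+)$ is impossible.} Fix a small $\lambda>0$. The part of $[a,b]$ where $\log(h/h(a))\le\lambda/\gamma$ carries $\gtrsim\lambda/\gamma$ disjoint boxes. One of them, $R_{a'}$, satisfies $\|\na u\|_{R_{a'}}^2\les\gamma^2/\lambda$. Choose $b'$ near $b$ in the same way. By \eqref{slow}, $\cos\theta(a')-\cos\theta(b')\gtrsim1$ if $\lambda$ is small. Now \eqref{weak} with $X=\xi e_1$ and with $X=\xi u$ gives
\begin{align*}
\sigma\big(\cos\theta(a')-\cos\theta(b')\big)&=-\int_{y=0}\xi\,\Ss_{12}+o(1),\\
\gamma\int_{y=0}\xi\,\Ss_{12}&=\frac12\int_\Omega\xi|\Dd u|^2+\int_\Omega\xi'\Big(\Ss e_1\cdot u-\frac\alpha2|u|^2u_1\Big).
\end{align*}
On the two boxes, the $L^2$ and $L^3$ means of $u$ are $O_\lambda(\gamma)$. By \eqref{box}, the last integral is $o(\gamma)$. Since $\xi\ge0$, we get $\cos\theta(a')-\cos\theta(b')\le o(1)$, a contradiction.

\emph{Step 4: type $(-)$ is impossible.} Step 3 holds for every $\theta_1$. So for every $\lambda>0$ there is $\delta\in(0,m)$ such that $h'\le\lambda$ on $\{h\le\delta\}$ for small $\gamma$. By \eqref{climb}, $\gamma\log(1/\min h)\to0$ as $\gamma\to0$. This contradicts the last assertion of Step 2.
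\end{proof}

\subsection{A weighted energy estimate}
\begin{prop}\label{weight}
We have $\|h^{3/2}\na u\|_\Omega\les\gamma$. In particular $\|u\|_{H^1(G_P)}\les_\delta\gamma$ if $y_P\ge\delta$.
\end{prop}
\begin{proof}
Let $\eps>0$ be small and $\delta=\delta_\eps$, so that $h_\delta=\min\{h,\delta\}$ is $\eps$-Lipschitz. A partition of unity at scale $h_\delta$ gives a smooth $\hat h$ with $|\hat h/h_\delta-1|+|\hat h'|+h_\delta|\hat h''|\les\eps$. Let $\Lambda(x)$ be a smoothed version of $\min\{\hat h,\delta/2\}^{3/2}$. It is constant where $h\ge\delta$, and $h|\Lambda'|+h^2|\Lambda''|\les\eps\Lambda$. Since $h_\delta/2\le\min\{\ell,\delta\}\le h_\delta$, the weight $\Lambda$ varies by a bounded factor on each cell. By \eqref{korn}, $\|\Lambda\na w\|_\Omega\les\|\Lambda\Dd w\|_\Omega$ for $w$ vanishing on the bottom, uniformly in $\eps$.

Let $\zeta$ be a cutoff equal to $1$ near $0$ and to $0$ on $[\frac12,\infty)$. Put
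\[
\psi_0=-(Q+\gamma y)\zeta(y/\hat h),\qquad w=\na^\perp(\psi-\psi_0),\qquad X=\na^\perp(\Lambda^2(\psi-\psi_0)).
\]
The field $X$ is divergence-free, tangent to $\Sigma$ and zero on the bottom. So $\int\Dd u:\na X=-\alpha\int(u\cdot\na u)\cdot X$. Poincar\'e's inequality in $y$ gives $\|\Lambda^{-1}(\na X-\Lambda^2\na w)\|_\Omega\les\eps\|\Lambda\na w\|_\Omega$. By \eqref{korn}, the inertial term is $\les\sqrt\gamma\|\Lambda\na u\|_\Omega\|\Lambda\na w\|_\Omega$. Fixing $\eps$ and then $\gamma_0$ small, we get
\[
\|\Lambda\na u\|_\Omega^2\les\|\Lambda\na^2\psi_0\|_\Omega^2\les\int_\T\Lambda^2\Big(\frac{Q^2}{\hat h^3}+\frac{\gamma^2}{\hat h}\Big)\les Q^2+\gamma^2.
\]
To bound $Q$, use instead $X=u+\gamma\na^\perp(y\zeta(y/\hat h))$. The inertial term is now $O(\gamma\|\na u\|_\Omega)$, and we obtain $\|\na u\|_\Omega^2\les\gamma^2\int h^{-1}$. By \eqref{flux}, $Q^2\int h^{-3}\les\gamma^2\int h^{-1}$. Hence $|Q|\les\gamma$.
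\end{proof}

\section{The normal stress}\label{sec4}
\subsection{A representation formula}
Fix $q=4/\beta>8$, and let $\Hi f(s)=\frac1\pi\,\mathrm{p.v.}\!\int f(s')(s-s')^{-1}ds'$.

\begin{prop}\label{stress}
For $\delta>0$ there is $s_\delta>0$ such that the following holds, with constants depending also on $\delta$. Let $y_P\ge\delta$, measure $s$ from $P$, and let $\bar p$ be the mean of $p$ on $G_P$. On $|s|\le2s_\delta$,
\begin{equation}\label{Lq}
\|\kappa\|_{L^q}+|\bar p|\les1,\qquad\|U\|_{C^1}+\|\chi-\bar p\|_{L^q}\les\gamma.
\end{equation}
On $|s|\le s_\delta$,
\begin{equation}\label{rep}
\chi=\bar p-\frac2\sigma\Hi\big(U\Phi\mathbf 1_{|s|<2s_\delta}\big)+R_1+R_2,\qquad\|R_1\|_{C^{\beta/2}}\les\gamma,\quad\|R_2\|_{L^q}\les\gamma^2.
\end{equation}
\end{prop}
\begin{proof}
\emph{Step 1.} Let $P$ be any point of $\Sigma$. Rescale lengths so that $r_P=1$, leaving $u$ unchanged and multiplying $p,\chi,\kappa$ and $\alpha$ by $r_P$. Put $\mu=\|u\|_{H^1(G_P)}$ and $\mu'=\mu+\|\kappa U\|_{L^q(\Sigma')}$. We claim that, on an arc of fixed length around $P$,
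\begin{equation}\label{lin}
\|U_s\|_{C^{\beta/2}}+\|\chi-\bar p+2\Hi(\kappa U\mathbf 1_{\Sigma'})\|_{C^{\beta/2}}\les\mu'.
\end{equation}
Write $u=u_1+iu_2$ and $\omega=\p_xu_2-\p_yu_1$. Since $\p_su=U_s\bt+\kappa U\nu$ and the tangential stress vanishes, we have on $\Sigma$
\begin{equation}\label{ids}
\omega=2\kappa U,\qquad\bt^2\,\p_z\bar u=U_s,\qquad\chi=p+2U_s.
\end{equation}
Let $f=\alpha(u\cdot\na u)\mathbf 1_{G'}$. By \eqref{morrey} and the embedding $H^1\subset L^q$, $\int_{B_\rho}|f|\les\mu\rho^{1+\beta/2}$. Let $(u^f,p^f)$ be the Stokes potential with $\Delta u^f-\na p^f=f$, and let $\omega^f$ be its vorticity. By (A2), $\na u^f$ and $p^f$ are $O(\mu)$ in $C^{\beta/2}$. Set
\[
W=p-\bar p-p^f-i(\omega-\omega^f),\qquad S=\p_z\overline{(u-u^f)}.
\]
Both belong to $H^1(G')$ and are $O(\mu)$ in $L^2(G')$, by (A1). The homogeneous Stokes equations say that $W$ is holomorphic and $\p_{\bar z}S=W_z/4$.

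Choose a Jordan domain between $G(P,1/16)$ and $G'$ with uniform $C^{1,\beta}$ bounds. Let $z(\zeta)$ map the lower half-plane conformally onto it, with $z(0)=P$ and $z(-i)$ at a fixed distance from the boundary. By (A3), on a fixed half-disc around $0$ we have $|z'|\sim1$, $\|z'\|_{C^\beta}\les1$ and $|z''|\les|\im\zeta|^{\beta-1}$. We shrink this half-disc as needed.

On the real axis, $\im W=-2\kappa U+\omega^f$. So $W$ is the sum of the Schwarz integral of these data, cut off, and of a function that extends by reflection. It follows that $|W_\zeta|\les\mu'|\im\zeta|^{-1-1/q}$. It also follows that $p-\bar p+2\Hi(\kappa U\mathbf 1_{\Sigma'})$ is $O(\mu')$ in $C^{\beta/2}$, with $\Hi$ taken in the variable $\zeta$. Passing to the variable $s$ changes the kernel by some $k(s,s')$ with $|k|+|s-s'||\p_sk|\les|s-s'|^{\beta-1}$. Such a kernel maps $L^q$ to $C^{\beta/2}$.

By \eqref{ids}, it remains to estimate $U_s$. Let
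\[
V=z'^2S+\tfrac i2(\im\zeta)|z'|^2W_\zeta.
\]
Since $\p_{\bar\zeta}(z'^2S)=|z'|^2W_\zeta/4$ and $\p_{\bar\zeta}\im\zeta=i/2$, we have
\[
\p_{\bar\zeta}V=\tfrac i2(\im\zeta)z'\overline{z''}W_\zeta=O\big(\mu'|\im\zeta|^{\beta/2-1}\big).
\]
By (A2), the Cauchy transform of this function is $O(\mu')$ in $C^{\beta/2}$. Also $V$ is $O(\mu')$ in $L^2$. Since $W\in H^1$ is holomorphic, the second term of $V$ tends to zero in $L^2$ on horizontal lines as $\im\zeta\to0$. By \eqref{ids}, the trace of $V$ is thus the real function $|z'|^2U_s$ plus a term that is $O(\mu)$ in $C^{\beta/2}$. Subtracting the Cauchy transform and using the Schwarz integral and reflection again, we get $\|V\|_{C^{\beta/2}}\les\mu'$. This proves \eqref{lin}.

\emph{Step 2.} In the original variables, let $A=\sup_Pr_P^{1-1/(2q)}\|\kappa\|_{L^{2q}(\Sigma(P,r_P))}$. This is finite because $\kappa\in H^{1/2}$. By \eqref{bc}, \eqref{morrey}, \eqref{lin} and a covering of $\Sigma(P,r_P)$ by boundedly many short arcs, $A\les1+\|U\|_{L^\infty}A$. So $A\les1$ by \eqref{Usmall}. Since $\|U\|_{L^{2q}(\Sigma')}\les\mu$, we have $\mu'\les\mu$, and $\mu\les_\delta\gamma$ by Proposition \ref{weight}. Now \eqref{lin} gives \eqref{Lq}. Inserting $\sigma\kappa=\Phi+(gy-\bar p)-(\chi-\bar p)$ in \eqref{lin} gives \eqref{rep}.
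\end{proof}

\subsection{Bounds for the depth and the slope}
\begin{prop}\label{deep}
For $\tau>0$ there is $c_\tau>0$ such that, if $\max\phi\le gm-4\tau$ and $\gamma\le c_\tau$, then $\min h\ge c_\tau$.
\end{prop}
\begin{proof}
Otherwise there is a sequence with $\gamma\to0$ and $\min h\to0$. Put $\delta=\tau/g$, and fix a small $\eps$ and $\delta'<\min\{\delta/2,\delta_\eps\}$. The half-discs of our covering have bounded overlap, so $\Sigma\cap\{y\ge\delta'\}$ has bounded length. Hence only boundedly many components $I$ of $\{h>\delta'\}$ reach the height $\delta$. By \eqref{Lq}, on the arc over such an $I$ we have $\|\chi-c_I\|_{L^1}=o(1)$ for a constant $c_I$.

We claim that $c_I\le\max\phi+2\tau$. If not, measure $s$ from the left end of the arc. By \eqref{bc} and Proposition \ref{angle}, $\theta(s)\le2\eps-\tau s/\sigma$ as long as $y\le\delta$. The arc then rises by $O(\sigma\eps^2/\tau)$ at most, and does not reach $\delta$ if $\eps$ is small. This proves the claim.

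Since $\theta\ge0$ at the left end and $\theta\le0$ at the right end, $\int_I\kappa\,dx\le0$. Integrating \eqref{bc} in $x$ gives
\[
g\int_Ih\le\int_I(\max\phi+2\tau-\phi)+o(1).
\]
The integrand on the right is nonnegative on $\T$, and $gh\le\tau$ outside these intervals. Summing, we get $gm\le\max\phi+3\tau+o(1)$, a contradiction.
\end{proof}

\begin{prop}\label{slope}
There are $c_0,K_1>0$ such that $\cos\theta\ge\frac12K^{-2}$ on $\Sigma$ if $K\ge K_1$ and $\gamma\le c_0K^{-1/2}\log K$.
\end{prop}
\begin{proof}
Suppose that $\vartheta:=\pi/2-\theta\le K^{-2}$ at $s=0$. The case where $\theta$ is near $-\pi/2$ is the same, with $\vartheta=\pi/2+\theta$. By Proposition \ref{angle} the height at $s=0$ is bounded below, so Proposition \ref{stress} applies with a fixed $\delta$. Put
\[
r=\sqrt{\sigma/K},\qquad R=\tfrac1{100}r\log K,\qquad w(s)=\vartheta(s)+\vartheta(-s)\ge0,\qquad j_s=\mathbf 1_{(0,s)}-\mathbf 1_{(-s,0)}.
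\]
Then $\gamma/R\les c_0$. Below, $o(\cdot)$ refers to $K\to\infty$. By \eqref{bc} and $x_s=\sin\vartheta$,
\begin{equation}\label{w}
\sigma w(s)=2\sigma\vartheta(0)+\int(\chi-\Phi-gy)j_s,\qquad\osc_{[-s,s]}\Phi\le K\int_0^sw.
\end{equation}
For $s\le R$, \eqref{Lq} gives $\sigma w(s)\le CR^{15/8}+K\int_0^s(s-s')w(s')\,ds'$. Hence $w\les R^{15/8}\cosh(R/r)\le R^{15/8}K^{1/100}$, and $\osc_{[-R,R]}\Phi\les K^{-1/4}$.

The function $f=U\Phi\mathbf 1_{|s|<2s_\delta}$ therefore satisfies $|f-f(0)|\les\gamma K^{-1/4}$ on $[-R,R]$, and $|f|\les\gamma$ everywhere. For $s\le r$ we have $\int\Hi j_s=0$, $\|\Hi j_s\|_{L^1}\les s$ and $\int_{|s'|>R}|\Hi j_s|\les s^2/R$. So \eqref{rep} gives
\[
\Big|\int\chi j_s\Big|\les\frac\gamma Rs^2+\gamma rK^{-1/4}+\gamma r^{1+\beta/2}+\gamma^2r^{7/8}\les c_0s^2+o(r^2).
\]
Since $y_s\ge1/2$ on $[-r,r]$, we have $\int yj_s\ge s^2/2$. For small $c_0$, \eqref{w} now yields
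\[
\sigma w(s)\le\frac\sigma2\max_{[0,r]}w-\frac g4s^2+o(r^2),\qquad0\le s\le r.
\]
This implies first that $\max_{[0,r]}w=o(r^2)$, and then that $w(r)<0$ for large $K$, a contradiction.
\end{proof}

\section{Existence and uniqueness of large traveling waves}\label{sec5}
\subsection{The problem in a fixed domain}
Fix $c,L>0$ with $c<m$, and consider surfaces with $h>c/2$ and $|h'|<2L$. Let $k$ be a mollifier. For a small $\delta=\delta(c,L)$, the function
\[
\varrho(x,y)=y\int h(x-\delta(1-y)x')k(x')\,dx'
\]
satisfies $\varrho_y\ge c/4$ on $\Pi=\T\times(0,1)$. The map $h\mapsto\varrho$ is bounded from $H^{5/2}$ to $H^3$ and from $W^{2,4}$ to $W^{2,4}$. We pull back $v$ and $p$ by $(x,y)\mapsto(x,\varrho)$. Let $\cX$ be the affine space of all $Z=(v,p,h)\in H^2(\Pi)\times H^1(\Pi)\times H^{5/2}(\T)$ with $v=0$ on the bottom and $\int h=2\pi m$. The conditions on $h$ define a convex open set $\mathcal O\subset\cX$.

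We replace the kinematic condition by its derivative $\p_xv\cdot\cN-u_1h''=0$, which is equivalent when $\dv v=0$. Then \eqref{sys} reads $\cF(Z;\phi,\gamma)=0$, where $\cF$ is smooth on $\mathcal O$ with values in $L^2(\Pi)\times H^1(\Pi)\times H^{1/2}(\T)\times\mathring H^{1/2}(\T)$. The ring denotes mean zero.

The system is quasilinear: $\cF=\cA_ZZ+\mathcal B(Z)$. The linear operator $\cA_Z$ contains $\na^2v$ and $\na p$ in the momentum equation, $\na v$ in the divergence, and $\na v,p,h''$ in the boundary conditions. Its coefficients are smooth functions of $a_Z=(u,\na\varrho)$. The remainder $\mathcal B$ consists of the terms $\na^2\varrho\,\na v$, $u\,\na v$ and $gh+\phi$, multiplied by smooth functions of $\na\varrho$. Functions in $W^{1,4}(\Pi)$ are multipliers of $H^1(\Pi)$, and hence of its traces, since
\begin{equation}\label{mult}
\|af\|_{H^1}\les\|a\|_{L^\infty}\|f\|_{H^1}+\|\na a\|_{L^4}\|f\|_{L^4}.
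\end{equation}
Thus $\cA_Z$ and $\mathcal B(Z)$ depend smoothly on $a_Z\in W^{1,4}$ and $\phi\in H^{1/2}$.

\begin{lemm}\label{fred}
Uniformly for $Z\in\mathcal O$ with $a_Z$ bounded in $W^{1,4}$, and for all $\dot Z=(\dot v,\dot p,\dot h)$ with $\dot v=0$ on the bottom,
\begin{equation}\label{ell}
\|\dot Z\|_{H^2\times H^1\times H^{5/2}}\les\|\cA_Z\dot Z\|_{L^2\times H^1\times H^{1/2}\times H^{1/2}}+\|\dot Z\|_{H^1\times L^2\times H^2}.
\end{equation}
The derivative $D_Z\cF$ is Fredholm of index zero on $\mathcal O$. It is invertible at every solution with $\gamma=0$ or $\phi=0$, and in either case there is at most one solution.
\end{lemm}
\begin{proof}
By \eqref{mult} and the embedding $W^{1,4}\subset C^{1/2}$, we may localize and freeze the coefficients as in \cite{ADN}. After an affine change of variables, the frozen operator is the Stokes operator, with the Dirichlet condition at the bottom. At the top we get a half-plane and the normal displacement $n=\dot h\cos\theta$. Up to the data, the boundary conditions prescribe zero tangential stress, normal stress $-\sigma n_{ss}$, and $\p_s(\dot v\cdot\nu-U_0n_s)=0$, with a real constant $U_0$. At frequency $k\neq0$, a normal stress $\hat\chi$ produces the normal velocity $-\hat\chi/(2|k|)$. After solving the Stokes problem with prescribed stress, we are left with an equation for $n_s$ whose symbol is $-(\sigma|k|/2+iU_0k)$. This has modulus at least $\sigma|k|/2$, and \eqref{ell} follows.

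The operator $D_Z\cF-\cA_Z$ is compact, since $H^2$ embeds compactly in $W^{1,4}$. So $D_Z\cF$ is semi-Fredholm, and its index does not depend on $(Z,\phi,\gamma)$. At the flat state with $\phi=0$ and $\gamma=0$ it is invertible. Indeed, the Stokes problem with prescribed stress is uniquely solvable in $H^2\times H^1$, and the map from normal stress to normal velocity is an isomorphism from $\mathring H^{1/2}$ to $\mathring H^{3/2}$ \cite[Section 2 and Proposition 3.1]{BN}.

If $\gamma=0$ or $\phi=0$, then \eqref{energy} gives $v=0$. So $p$ is constant and $-\sigma\kappa+gh+\phi=gm$. By monotonicity this equation has at most one solution, which is $h=m$ if $\phi=0$. Let $T\dot h=g\dot h-\sigma(\cos^3\theta\,\dot h')'$. An element of the kernel satisfies the energy identity $\frac12\int|\Dd\dot v|^2=\gamma\int\dot h'\,T\dot h$. The right side vanishes in both cases. So $\dot v=0$ and $T\dot h=\dot p$ is constant. Since $\int\dot h=0$, we get $\dot p=0$ and $\dot h=0$.
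\end{proof}

\begin{lemm}\label{comp}
For fixed $K$, the set of waves with $\phi\in\cP(M,K)$, $0<|\gamma|\le\gamma_0$, $h\ge c$ and $|h'|\le L$ is precompact in $\cX$.
\end{lemm}
\begin{proof}
By \eqref{Lq}, $h$ is bounded in $W^{2,q}$ and $u|_\Sigma=U\bt$ in $W^{1,q}$. Since $u$ is bounded in $H^1$, $u\otimes u$ is bounded in $L^4$. By (A4), $u$ is bounded in $W^{1,4}$, and by (A1) and \eqref{Lq}, $p$ is bounded in $L^2$. So \eqref{ell} bounds $Z$ in $\cX$. Any sequence then has a subsequence along which $a_Z$ converges in $W^{1,4}$, $\phi$ in $H^{1/2}$, and $Z$ in $H^1\times L^2\times H^2$. Applying \eqref{ell} to differences gives convergence in $\cX$.
\end{proof}

\subsection{Proof of Theorem \ref{theo1}}
(i) The classes $\cP(M,K)$ increase with $K$. After decreasing $c_0$, we may therefore assume $K\ge K_1$ and $|\gamma|\le\gamma_0$. Fix $\gamma\ne0$ and consider the pressures $\lambda\phi$, $0\le\lambda\le1$. By Propositions \ref{angle} and \ref{slope}, all their waves satisfy $h\ge c:=e^{-C/|\gamma|}$ and $|h'|\le L:=2K^2$. By Lemma \ref{comp}, the zero set of $(Z,\lambda)\mapsto\cF(Z;\lambda\phi,\gamma)$ in $\mathcal O\times[0,1]$ is compact. By Lemma \ref{fred}, the flat state is the only zero for $\lambda=0$, and it is nondegenerate. By (A5), there is a zero for $\lambda=1$.

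(ii) By Propositions \ref{deep} and \ref{slope}, all waves with small $\gamma\ne0$ satisfy $h\ge c$ and $|h'|\le L$, now with $c$ and $L$ independent of $\gamma$. By Lemma \ref{comp}, any sequence of them with $\gamma\to0$ has a subsequence converging in $\cX$ to a solution $Z_*$ with $\gamma=0$. By (i) such a sequence exists, and by Lemma \ref{fred} $Z_*$ is unique and nondegenerate. Hence, for small $\gamma$, every wave lies in the neighborhood of $Z_*$ where the implicit function theorem gives exactly one solution.\qed

\section{Nonexistence of traveling waves above the threshold}\label{sec6}
\subsection{A static surface with a wall}
Fix a smooth embedded periodic curve $\Sigma_0$ with $\cos\theta\ge0$ that is vertical exactly on two segments $\{x_j\}\times[y_1,y_2]$, $j=1,2$. We require that $x_1<x_2$ and that the rectangle between the segments lie below the curve. Translate $\Sigma_0$ vertically to have mean height $m$. If $m\ge m_0(g,\sigma)$, then $y>0$ and $\sigma\kappa<gy$ on $\Sigma_0$.

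Let $u^0$ be the Stokes flow below $\Sigma_0$ with $u^0=-e_1$ on the bottom, and with zero normal velocity and zero tangential stress on $\Sigma_0$. It is unique by Korn's inequality, and it is smooth. Write $u^0=U^0\bt$ on $\Sigma_0$.

\begin{lemm}\label{nonzero}
There is an interior point $P_0$ of $\{x_1\}\times[y_1,y_2]$ with $U^0(P_0)\ne0$.
\end{lemm}
\begin{proof}
The stream function is biharmonic, and $\psi=\psi_{xx}=0$ on both segments. With $\lambda=\pi/(x_2-x_1)$, we have in the rectangle
\[
\psi=\sum_{k\in\mathbb Z\setminus\{0\}}(a_k+b_ky)e^{k\lambda y}\sin(|k|\lambda(x-x_1)).
\]
The numbers $a_{\pm k},b_{\pm k}$ are determined by the $k$-th sine coefficient and its first three derivatives at any $y'\in(y_1,y_2)$. This gives $|a_k|+|b_k|\les|k|^3e^{-k\lambda y'}$. Therefore $\psi_x(x_1,y)=A(y)+yB(y)$, where $A=\sum|k|\lambda a_ke^{k\lambda y}$ and $B=\sum|k|\lambda b_ke^{k\lambda y}$ are holomorphic for $y_1<\operatorname{Re}y<y_2$ and have period $2\pi i/\lambda$. If $A+yB$ vanished on $(y_1,y_2)$, periodicity would give $A=B=0$. Then $\psi$ would vanish in the rectangle, and hence everywhere. This contradicts the bottom condition.
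\end{proof}

\begin{lemm}\label{near}
Given $M$, there are $c>0$, a disc $B_0$ centered at $P_0$, and a $C^1$ neighborhood of the parametrized curve $\Sigma_0$ with the following property. Every wave with $\|\phi'\|_{L^1}\le M$ and $0<|\gamma|\le c$ whose surface lies in this neighborhood satisfies $U/(\gamma U^0(P_0))\ge1/2$ on $\Sigma\cap B_0$.
\end{lemm}
\begin{proof}
Consider waves with $\gamma\to0$ and $\Sigma\to\Sigma_0$ in $C^1$. By Propositions \ref{weight} and \ref{stress} and (A1), the functions $u/\gamma$, $(p-\bar p)/\gamma$, $(\chi-\bar p)/\gamma$ and $U/\gamma$ are bounded in $H^1(\Omega)$, $L^2(\Omega)$, $L^q(\Sigma)$ and $C^1(\Sigma)$ respectively. Dividing \eqref{weak} by $\gamma$, we see that every weak limit of $u/\gamma$ equals $u^0$. So $U/\gamma\to U^0$ uniformly, and the lemma follows.
\end{proof}

We next shorten the vertical part. Let $\theta_0(s)$ be the angle of $\Sigma_0$, and let $J=[s_1,s_2]$ parametrize a short vertical segment around $P_0$. Let $d\ge0$ be periodic and piecewise smooth, vanish exactly on $J$, and have nonzero outer derivatives at the ends of $J$. For small $\eps>0$, consider the angle $(1-\eps d)\theta_0$. By the implicit function theorem, we can restore the closing condition $\int e^{i\theta}ds=2\pi$ by adding $O(\eps)$ multiples of two bumps, placed at points with different values of $\theta_0\in(-\pi/2,\pi/2)$. A vertical translation restores the mean height $m$.

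The resulting curve $\Sigma_\infty$ is vertical exactly on $J$. Its curvature differs from that of $\Sigma_0$ by $O(\eps)$ in $BV$, and
\[
\sup(\sigma\kappa-gy)<0,\qquad k_1:=\kappa(s_1-)>0,\qquad k_2:=-\kappa(s_2+)>0.
\]
It is the completed graph of a function $h_\infty$ with one upward jump, at $x_1$. For $x\ne x_1$ define
\[
\phi_\infty=\sigma\kappa+g(m-h_\infty).
\]
This function has mean zero and $\sup\phi_\infty<gm$. It is continuous except at $x_1$, where its one-sided limits are
\[
\phi_-=\sigma k_1+g(m-y(s_1))>\phi_+=-\sigma k_2+g(m-y(s_2)).
\]
Once $\eps$ is small, the total variation of $\phi_\infty$ is at most $M/10$ for a constant $M$ that depends only on $(\Sigma_0,g,\sigma)$. We fix this $M$. We then choose $J$ and $\eps$ so that $\Sigma_\infty$ lies in the neighborhood of Lemma \ref{near} and its vertical segment lies in $B_0$.

Write $\phi_\infty=\phi_c+(\phi_--\phi_+)j$, where $\phi_c$ is continuous and $j$ has mean zero and derivative $\frac1{2\pi}-\delta_{x_1}$. Mollify $\phi_c$ at scale $K^{-1/2}$. Replace $\delta_{x_1}$ by a smooth probability density, supported within $O(1/K)$ of $x_1$, which attains its maximum $3K/(4(\phi_--\phi_+))$ on an interval $I_K\ni x_1$ that carries all but $o(1)$ of its mass. For large $K$ we obtain smooth functions $\phi_K\in\cP(M,K)$ with $\sup_K\max\phi_K<gm$ and
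\begin{equation}\label{ramp}
\phi_K'\le-K/2\text{ on }I_K,\qquad|I_K|\les1/K,\qquad\sup_{\T\setminus I_K}|\phi_K-\phi_\infty|\to0.
\end{equation}

\subsection{Proof of Theorem \ref{theo2}}
If the theorem fails for these $\phi_K$, there is a sequence of waves with
\[
K\to\infty,\qquad\gamma\to0,\qquad|\gamma|\sqrt K/\log K\to\infty.
\]
We omit the index and pass to subsequences freely.

\emph{Step 1: the surfaces converge to $\Sigma_\infty$.} By Proposition \ref{deep}, $\min h$ is bounded below. So $\Sigma$ has bounded length, and Proposition \ref{stress} applies everywhere with a fixed $\delta$. Since $\int\chi\,dx=2\pi gm$, we have $\|\chi-gm\|_{L^q(\Sigma)}\les|\gamma|$. As functions of $x$,
\[
\sigma(\sin\theta-\sin\theta_\infty)'=\phi_K-\phi_\infty+g(h-h_\infty)-(\chi-gm).
\]
Multiply by $h-h_\infty$ and integrate. The left side becomes $-\sigma\int(\sin\theta-\sin\theta_\infty)\,d(h-h_\infty)$. It is nonpositive, because $\sin\theta$ increases with $h'$ and $\sin\theta_\infty=1$ at the jump. Hence $h\to h_\infty$ in $L^2$. As $\kappa$ is bounded in $L^q$, the arclength parametrizations converge in $C^1$. The limit has a continuous unit tangent, so it cannot reverse along a vertical line, and it is $\Sigma_\infty$.

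Let $J_K=[s_1^K,s_2^K]$ be the arc over $I_K$. Its limit points lie in $J$. On $J$, the functions $\Phi=\sigma\kappa+\chi-gy$ converge weakly to $g(m-y)$, which lies strictly between $\phi_+$ and $\phi_-$. On the two components of $J\setminus J_K$, \eqref{ramp} shows that $\Phi$ tends to $\phi_-$ and to $\phi_+$. Therefore $s_j^K\to s_j$. With $\vartheta=\pi/2-\theta$, we have $0\le\vartheta\le\pi/2$ on $J_K$, and
\begin{equation}\label{thin}
\int_{J_K}\vartheta\,ds\le\frac\pi2|I_K|\les\frac1K.
\end{equation}

\emph{Step 2: the stress near the ends of the wall.} Let $r=\max\{\gamma^2,(|\gamma|K^{-1/2}\log K)^{1/2}\}$. Then $r/|\gamma|\to0$ and $r\sqrt K/\log K\to\infty$. Consider the bounded functions $S\mapsto\Phi(s_j^K+rS)$. On the side of $S=0$ away from $J_K$, they converge to $\phi_-$ if $j=1$ and to $\phi_+$ if $j=2$. On the other side we use $\Phi=-\sigma\vartheta_s+\chi-gy$. Against a fixed test function of $S$, the first term is $O(1/(Kr^2))$ by \eqref{thin}, and $\chi-gm$ contributes $O(|\gamma|r^{-1/q})$. Both tend to zero, so the weak limit there is $g(m-y(s_j))$. Thus $\Phi(s_j^K+r\,\cdot)$ converges weak-$*$ to a step function with jump $-\sigma k_j$ at $0$.

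By \eqref{Lq} and Lemma \ref{near}, $U(s_j^K+r\,\cdot)/|\gamma|$ converges locally uniformly to a constant $U_j$, and $U_1U_2>0$. We now test \eqref{rep}, divided by $|\gamma|$, against $\zeta'(S)$, where $\zeta\in C_c^\infty(\Rr)$. The remainders contribute $O(r^{\beta/2}+|\gamma|r^{-1/q})=o(1)$. Since $\Hi\zeta'\in L^1$, we can pass to the limit in the main term. This gives
\begin{equation}\label{log}
\frac r{|\gamma|}\chi_s(s_j^K+rS)\longrightarrow\frac{2U_jk_j}{\pi}\,\mathrm{p.v.}\frac1S\quad\text{in distributions}.
\end{equation}
If $U_1>0$, take $j=1$ and $J'=[s_1^K+r,s_1^K+3r]$. Otherwise take $j=2$ and $J'=[s_2^K-3r,s_2^K-r]$. In both cases $J'\subset J_K$, and the limit in \eqref{log} is positive on that side.

\emph{Step 3: conclusion.} Differentiating \eqref{bc} and using \eqref{ramp}, we find on $J_K$
\[
\sigma\vartheta_{ss}=\chi_s-\phi_K'\sin\vartheta-g\cos\vartheta\ge\chi_s+\frac K\pi\vartheta-g.
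\]
Let $\bar\vartheta\ge0$ be the mollification of $\vartheta$ at scale $r/2$. By \eqref{log} and $|\gamma|/r\to\infty$, there is $c>0$ such that
\[
\sigma\bar\vartheta_{ss}\ge Y:=\frac K\pi\bar\vartheta+\frac{c|\gamma|}r\quad\text{on }J'.
\]
So $Y_{ss}\ge KY/(\pi\sigma)$ on $J'$, and $Y\les1/r$ by \eqref{thin}. At the midpoint of $J'$, the maximum principle gives
\[
\frac{c|\gamma|}r\le Y\les\frac1r\exp\big(-r\sqrt{K/(\pi\sigma)}\big).
\]
Since $r\sqrt K/\log K\to\infty$, this forces $|\gamma|=o(1/K)$. That contradicts $|\gamma|\ge K^{-1/2}$.\qed

\appendix
\section{Analytic tools}\label{app}
We use the following standard results.

\smallskip\noindent\textbf{(A1) The inequalities of Korn and Ne\v cas} \cite[Chapter IV]{BF}. Let $O$ be a bounded Lipschitz domain. Then $\|\na w-R\|_O\le C\|\Dd w\|_O$ for some constant skew matrix $R$. One can take $R=0$ if $w$ vanishes on a fixed portion of $\p O$. If $\na p=\dv\Gamma$ and $\bar p$ is the mean of $p$, then $\|p-\bar p\|_O\le C\|\Gamma\|_O$. The constants are scale invariant and depend only on the Lipschitz character. They remain uniform for a union of two such domains that overlap in a disc of comparable size.

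\smallskip\noindent\textbf{(A2) Morrey's potential estimate.} Let $f$ be supported in the unit disc, with $\int_{B_\rho}|f|\le\rho^{1+\beta}$ for all discs, where $0<\beta<1$. The convolution of $f$ with a kernel that is smooth away from $0$ and homogeneous of degree $-1$ is bounded in $C^\beta$. This follows by summing over dyadic annuli.

\smallskip\noindent\textbf{(A3) The Kellogg-Warschawski theorem} \cite[Chapter 3]{Po}. A conformal map of the disc onto a $C^{1,\beta}$ Jordan domain is $C^{1,\beta}$ up to the boundary, with nonvanishing derivative. The bounds depend only on the $C^{1,\beta}$ character of the domain and on the distance from the image of the center to the boundary.

\smallskip\noindent\textbf{(A4) The Stokes problem in $C^1$ domains} \cite{GSS}. If $u\in H^1$ solves $\Delta u-\na p=\dv\Gamma$ and $\dv u=0$ in a bounded $C^1$ domain $O$, then
\[
\|u\|_{W^{1,4}}\le C\big(\|\Gamma\|_{L^4}+\|u\|_{W^{3/4,4}(\p O)}+\|u\|_{H^1}\big).
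\]
The constant depends only on the $C^1$ character of $O$. By localization, the same estimate holds in a periodic layer.

\smallskip\noindent\textbf{(A5) Continuation.} Let $\mathcal O$ be an open subset of a separable Banach space. Let $\cF(Z,\lambda)$ be smooth on $\mathcal O\times[0,1]$, with $D_Z\cF$ Fredholm of index zero and with compact zero set. If $\cF(\cdot,0)$ has exactly one zero and that zero is nondegenerate, then $\cF(\cdot,1)$ has a zero. Indeed, Fredholm maps are locally proper, so $\cF$ is proper on a closed neighborhood of its zero set, and Smale's degree modulo $2$ \cite{Sm} applies there.

\end{document}
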